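\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[df]{Example}

\newcommand{\gt}{\mathfrak}
\newcommand{\fk}{\mathbb F}
\newcommand{\cp}{\mathbb C}
\newcommand{\rl}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\trd}{tr.deg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Symplectic varieties without complete families]{Affine symplectic varieties without\\ complete families of commuting functions}
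\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic variety, Poisson algebra, Differential Galois group, Symplectic singularity}
\subjclass[2020]{17B63, 37J35, 12H05, 14J42}

\begin{abstract}
Vinberg and Yakimova posed the problem of finding $n$ algebraically independent Poisson-commuting regular functions on every affine symplectic variety of dimension $2n$. We show that this is impossible even on affine space. For each $n\ge3$, we construct a polynomial symplectic form on $\A^{2n}$, defined over $\Q$ and analytically isomorphic to the standard one, for which any two commuting polynomial, rational or algebraic functions are algebraically dependent. The same method gives a polynomial symplectic form for which the isotropic harmonic oscillator violates the Mishchenko--Fomenko conjecture in the class of polynomial integrals. In the opposite direction, we prove that every conical symplectic variety has Darboux coordinates consisting of algebraic functions, and so acquires a complete family on a generically finite cover.
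\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the existence of integrable systems on a symplectic variety when neither a Hamiltonian nor a group action is prescribed. We work over a field $\fk$ of characteristic zero. Varieties are geometrically irreducible, and a bar denotes an algebraic closure.

\begin{df}
An affine variety $M$ of dimension $2n$ is {\it symplectic} if $\fk[M]$ has a Poisson bracket which is non-degenerate on the smooth locus. A {\it complete family} consists of $n$ algebraically independent, pairwise commuting functions. The bracket extends uniquely to the field $\ov{\fk(M)}$ of {\it algebraic functions}. We write $c(M)$ for the largest number of algebraically independent, pairwise commuting elements of this field.
\end{df}

One always has $1\le c(M)\le n$. If $c(M)<n$, then there is no complete family in $\fk[M]$, in $\fk(M)$, or in any finite extension of $\fk(M)$.

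Vinberg and Yakimova \cite{VY} constructed a complete family of regular functions on every $M$ with a coisotropic Hamiltonian action, and one of rational functions for actions of corank $2$. In Section~2 of their paper they pose the problem of proving that $\fk[M]$ always contains a complete family. Some hypothesis on $M$ is needed, because the cohomology class of the symplectic form can be an obstruction. This happens for an algebraic torus with a generic invariant form, see Example~\ref{torus}. It is then natural to restrict the problem to exact forms, or to varieties without topology. Our main result is that the statement fails on affine space, and by the largest possible margin.

\begin{thm}\label{main}
For every $n\ge3$, there is an everywhere non-degenerate polynomial Poisson bracket on $\A^{2n}$, with rational coefficients, such that the resulting symplectic variety $M_n$ has $c(M_n)=1$ over every field of characteristic zero. Over $\rl$ and over $\cp$, the variety $M_n$ is analytically isomorphic to the standard symplectic vector space.
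\end{thm}

Thus no non-constant algebraic Hamiltonian on $M_n$ has a second algebraic integral. The brackets are explicit. For $n=3$, take coordinates $s,t,q_1,p_1,q_2,p_2$, let $\{\,,\}_0$ be the canonical bracket in the last four, and put
\begin{gather*}
H_t=p_1p_2+\tfrac12(tq_1^2-q_2^2-sp_2^2),\qquad
H_s=\tfrac16\bigl((p_1-sp_2)^2-tp_2^2+sq_2^2\bigr)+\tfrac13q_1(tq_2-p_2),\\
D_s=\partial_s+\{\,\cdot\,,H_s\}_0,\qquad D_t=\partial_t+\{\,\cdot\,,H_t\}_0 .
\end{gather*}
The bracket of $M_3$ is $\{f,g\}=\{f,g\}_0+D_sf\,D_tg-D_tf\,D_sg$.

Mishchenko and Fomenko \cite{MF} conjectured that a system which is integrable in the non-commutative sense is Liouville integrable by integrals of the same functional class; see \cite{BJ} for this formulation. Sadetov \cite{Sa} proved the polynomial statement for finite-dimensional Lie algebras of integrals, and \cite{VY} extends it to prime Poisson quotients of their symmetric algebras. For arbitrary algebras of integrals, Bolsinov and Jovanovi\'c \cite{BJ} proved the conjecture in the smooth class. In the polynomial class it is false.

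\begin{thm}\label{osc}
For every $n\ge10$, there is a real polynomial Poisson bracket in the variables $q_1,p_1,\dots,q_n,p_n$, non-degenerate on all of $\cp^{2n}$, with the following properties.
\begin{enumerate}
\item The Hamiltonian $H=\frac12\sum(p_i^2+q_i^2)$ generates the usual oscillator $\dot q_i=p_i$, $\dot p_i=-q_i$. In particular, there are $2n-1$ independent quadratic integrals.
\item An analytic diffeomorphism of $\rl^{2n}$ preserving $H$ carries the bracket to the standard one. In particular, there are $n$ independent commuting analytic integrals.
\item There are no $n$ independent commuting polynomial, rational or algebraic functions.
\end{enumerate}
\end{thm}

For a large class of symplectic varieties arising in representation theory, the invariant $c$ gives no obstruction. A {\it conical symplectic variety} is a normal complex affine symplectic variety $X$ with a grading $\cp[X]=\bigoplus_{i\ge0}\cp[X]_i$, where $\cp[X]_0=\cp$, such that the symplectic form $\omega$ has positive weight and extends to a regular form on a resolution \cite{Be}. Examples are the normalised closures of nilpotent orbits and the quotients $\cp^{2n}/\Gamma$ by finite subgroups of $\Sp_{2n}$. No Hamiltonian symmetry is required.

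\begin{thm}\label{cone}
Let $X$ be a conical symplectic variety of dimension $2n$. There are a smooth affine variety $Y$ and \'etale morphisms $Y\to X^{\rm reg}$ and $Y\to\A^{2n}$ under which $\omega$ and the standard form have the same pull-back. In particular, $\cp[Y]$ contains a complete family and $c(X)=n$.
\end{thm}

Theorems~\ref{main} and~\ref{osc} are instances of a general bound for flat symplectic vector bundles, Theorem~\ref{bound} below. The symplectic structure on such a bundle is the flat case of minimal coupling \cite{St}. The obstruction is a differential Galois group. In this respect the bound resembles the theorem of Morales-Ruiz and Ramis \cite{MR}, which concerns one Hamiltonian at a time. Our proof adapts the method of Ax \cite{Ax}, in the form developed for principal connections by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The Galois groups that we need were computed by Katz \cite{Ka} and Kovacic \cite{Ko}. Theorem~\ref{cone} rests on the free curves of Jovinelly, Lehmann and Riedl \cite{JLR}. It uses the residue theorem on a space of sections, as does the construction of Gaiotto's Lagrangians \cite{GR}.

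We do not decide whether the conclusion of Theorem~\ref{main} holds on $\A^4$, whether the cover in Theorem~\ref{cone} is needed in order to obtain a complete family, or whether the polynomial Mishchenko--Fomenko conjecture holds for the standard bracket.

The examples are constructed in Section~\ref{flat}, and some consequences are drawn in Section~\ref{appl}. Section~\ref{conical}, which is independent of the others, contains the proof of Theorem~\ref{cone}. After the preparations of Section~\ref{aux}, Theorem~\ref{bound} is proved in Section~\ref{proof}.

\section{Symplectic varieties and flat connections}\label{flat}

Let $W$ be a symplectic vector space, $w$ a column of linear coordinates on it, and $\{\,,\}_W$ its bracket. A {\it flat connection on the plane} is a form $A=A_s\,ds+A_t\,dt$ with $A_s,A_t\in\gt{sp}(W)\otimes\fk[s,t]$ such that
\begin{equation}\label{zc}
\partial_sA_t-\partial_tA_s=[A_s,A_t].
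\end{equation}
For a derivation $\xi$ of a field containing $s$ and $t$, put $A(\xi)=\xi(s)A_s+\xi(t)A_t$ and $\nabla_\xi=\xi-A(\xi)$. On matrices, $\nabla_\xi$ acts as $\xi-\ad A(\xi)$. By \eqref{zc}, we have $[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]}$.

Let $S$ be another symplectic vector space, with Darboux coordinates $x_1,y_1,\dots,x_m,y_m$. Substitute for $s,t$ two polynomials on $S$ with $\{s,t\}_S\ne0$; they are algebraically independent. For each coordinate $x$ among the $x_i,y_i$, extend $\partial_x$ to a vector field $D_x$ on $M=S\times W$ by the rule $D_xw=A(\partial_x)w$. Define
\begin{equation}\label{br}
\{f,g\}=\{f,g\}_h+\{f,g\}_W,\qquad
\{f,g\}_h=\sum_{i=1}^m\bigl(D_{x_i}f\,D_{y_i}g-D_{y_i}f\,D_{x_i}g\bigr).
\end{equation}

\begin{prop}\label{triv}
Formula \eqref{br} makes $M$ a symplectic variety. If $\fk=\rl$ or $\cp$, then $M$ is analytically isomorphic to the product of the symplectic vector spaces $S$ and $W$.
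\end{prop}
\begin{proof}
By flatness, the system $d\Phi=A\Phi$, $\Phi(0)=1$ has a solution in formal power series on $S$, with values in $\Sp(W)$. The fields $D_x$ kill $\Phi^{-1}w$. Hence \eqref{br} is the product bracket in the coordinates $(x_i,y_i,\Phi^{-1}w)$, and it satisfies the Jacobi identity. It has a constant invertible matrix in the global frame $D_{x_i},D_{y_i},\partial/\partial w_j$, so it is everywhere non-degenerate. Over $\rl$ or $\cp$, the function $\Phi$ is entire.
\end{proof}

Now let $\fk=\ov\fk$ and set $\LL=\ov{\fk(s,t)}$. Suppose that $W=W_1\oplus\dots\oplus W_N$ is an orthogonal sum and that $A=A_1+\dots+A_N$, where $A_j$ takes values in the Lie algebra $\gt g_j$ of a connected simple group $G_j\subset\Sp(W_j)$. Put $G=\prod G_j$ and $\gt g=\bigoplus\gt g_j$. Let $d_j$ be the maximal dimension of a $G_j$-orbit in $W_j$.

By a {\it curve} we mean a field $C(s,t)$ of transcendence degree one over an algebraically closed field $C\supset\fk$. We call $A_j$ {\it transcendental} on this curve if the equation $\xi\Phi=A_j(\xi)\Phi$, where $\xi\ne0$ is a $C$-derivation, has no invertible solution with entries in $\ov{C(s,t)}$.

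\begin{thm}\label{bound}
Assume that, for some integer $d$, the following conditions hold.
\begin{itemize}
\item[{\sf(a)}] Every $\LL$-subspace of $\gt g\otimes\LL$ stable under $\nabla_{\partial_s}$ and $\nabla_{\partial_t}$ is a sum of some of the $\gt g_j\otimes\LL$.
\item[{\sf(b)}] On every curve, the sum of the $d_j$ over those $j$ for which $A_j$ is transcendental is at least $d$.
\end{itemize}
Then $c(M)\le m+\dim W-d$.
\end{thm}

\begin{ex}\label{airy}
Fix $k\ge2$. Consider the $\Q[s,t]$-module with generators $u_j$, $j\ge0$, and relations
\begin{equation}\label{rel}
r_j:=u_{j+2k}+su_{j+2}+tu_j+ju_{j-1}=0\qquad(j\ge0).
\end{equation}
It is free on $u_0,\dots,u_{2k-1}$. One may think of $u_j$ as the integral of $x^j\exp\bigl(\frac{x^{2k+1}}{2k+1}+\frac{sx^3}3+tx\bigr)$. Extend $\partial_t$ and $\partial_s$ by
$$D_tu_j=u_{j+1},\qquad D_su_j=\tfrac13u_{j+3}.$$
Since $D_tr_j=r_{j+1}$ and $3D_sr_j=r_{j+3}$, these operators are well defined, and they commute. Pass to the basis $w_j=u_j$ for $j\le2k-2$ and $w_{2k-1}=u_{2k-1}+su_1$. Writing $D_sw=A_sw$ and $D_tw=A_tw$, we obtain a solution of \eqref{zc}. Here
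$$D_tw_j=w_{j+1}\ \ (j\le2k-3),\qquad D_tw_{2k-2}=w_{2k-1}-sw_1,\qquad D_tw_{2k-1}=-tw_0 .$$
Let $W$ be the space with coordinates $w_j$ and bracket $\{w_i,w_j\}_W=(-1)^i\delta_{i+j,2k-1}$. The displayed formulas show that $A_t$ takes values in $\gt{sp}(W)$. So does $A_s$, by Lemma~\ref{galois}. Take for $S$ the plane with Darboux coordinates $s,t$. The resulting variety is $M_{k+1}$. For $k=2$, the substitution $(q_1,p_1,q_2,p_2)=(w_0,w_3,w_2,w_1)$ gives the formulas of the Introduction.
\end{ex}

\begin{ex}\label{lz}
Regard the Hermitian spaces $S=\cp^m$, where $m\ge2$, and $W_1=\dots=W_4=\cp^2$ as real symplectic spaces. Define real polynomials $s,t$ on $S$ by $s+it=z_1\bar z_2$. Their bracket is a non-zero multiple of $|z_1|^2-|z_2|^2$. For $j=1,\dots,4$, put
$$A_j=a(h_j)\,dh_j,\qquad h_j=s+jt,\qquad a(h)=i\begin{pmatrix}h&1\\1&-h\end{pmatrix}\in\gt{su}_2 .$$
Each $A_j$ is pulled back from a line and is therefore flat. After complexification, $G_j=\SL_2$ acts on $W_j\otimes_\rl\cp\cong\cp^2\oplus\cp^2$, so that $d_j=3$.
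\end{ex}

\begin{prop}
Theorem~\ref{bound} implies Theorems~\ref{main} and~\ref{osc}.
\end{prop}
\begin{proof}
Replacing $\fk$ by $\ov\fk$ does not change $c(M)$. By Lemmas~\ref{galois} and~\ref{irreg}, Example~\ref{airy} satisfies {\sf(a)} and {\sf(b)} with $N=1$, $G=\Sp(W)$ and $d=\dim W$. Hence $c(M_{k+1})=1$. Together with Proposition~\ref{triv}, this gives Theorem~\ref{main}.

In Example~\ref{lz} we have $n=m+8$. By Lemma~\ref{weber}, conditions {\sf(a)} and {\sf(b)} hold with $d=9$. Hence $c(M)\le m+16-9=n-1$, which is (3). The matrix $\Phi$ of Proposition~\ref{triv} is unitary at real points, and this gives (2).

For (1), write $H=H_S+H_W$. Since $A$ is skew-Hermitian, all the $D_x$ kill $H_W$. Thus $H_W$ generates the usual rotation of $W$. The usual rotation field $\rho$ of $S$ kills $s$ and $t$, so $A(\rho)=0$. Thus $H_S$ rotates $S$ and leaves $w$ fixed.
\end{proof}

\section{Geometric meaning and applications}\label{appl}

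The invariant $c$ controls the coisotropic subvarieties through a very general point.

\begin{prop}
Let $\fk=\cp$ and $r>c(M)$. Then the coisotropic subvarieties of codimension $r$ in $M$ lie in a countable union of proper closed subsets. In particular, no Lagrangian subvariety passes through a very general point of $M_n$.
\end{prop}
\begin{proof}
These subvarieties form countably many algebraic families. If one family sweeps out a dense subset, then it has an $r$-dimensional subfamily whose total space is dominant and generically finite over $M$. Coordinates on the base give $r$ independent algebraic functions on $M$. Their common level sets are coisotropic, so they commute.
\end{proof}

Next we give the elementary counterexample mentioned in the Introduction, which covers dimension four. It is the Poisson version of the generic quantum torus \cite{MP} and is probably familiar to experts. For related obstructions, see \cite{Ma} and \cite[\S5.3]{BG}.

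\begin{ex}\label{torus}
Let $(e_1,\dots,e_4)=(2,3,5,7)$. Let $M_2$ be the product of the conics $a_i^2+e_ib_i^2=1$, with the bivector $\sum_{i<j}\rho_i\wedge\rho_j$, where $\rho_i=a_i\partial_{b_i}-e_ib_i\partial_{a_i}$. This is a symplectic variety over $\Q$. Over $\ov\fk$ it is a torus with coordinates $z_i=a_i+\sqrt{-e_i}\,b_i$, and $\{z_i,z_j\}=\lambda_{ij}z_iz_j$. The six numbers $\lambda_{ij}=\sqrt{-e_i}\sqrt{-e_j}$, $i<j$, are linearly independent over $\Q$.

Expand algebraic functions as iterated Puiseux series in the $z_i$, and let $L\supset\fk$ be a subfield of transcendence degree $2$. Monomials whose exponents are linearly independent modulo the leading exponents of $L$ are algebraically independent over $L$. Hence $L$ contains $f,g$ with non-proportional leading exponents $\alpha,\beta\in\Q^4$. The coefficient of $z^{\alpha+\beta}$ in $\{f,g\}$ is a non-zero multiple of $\sum_{i<j}\lambda_{ij}(\alpha_i\beta_j-\alpha_j\beta_i)\ne0$. Thus $c(M_2)=1$.
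\end{ex}

Adding standard variables does not repair any of these examples.

\begin{prop}\label{stab}
For a symplectic variety $M$ and a smooth affine variety $Q$, one has $c(M\times T^*Q)=c(M)+\dim Q$.
\end{prop}
\begin{proof}
The inequality $\ge$ is clear. Using \'etale coordinates on $Q$ and induction, we may assume that $T^*Q$ is the plane with coordinates $q,p$. Set $I=pq$ and $K=\fk(M)(I)$, and expand algebraic functions as Puiseux series in $q$ over $\ov K$. The bracket is $\{\,,\}_M+q\partial_q\wedge\partial_I$. It is homogeneous of degree zero in $q$, so the leading terms of commuting functions commute.

Let $L$ be a Poisson-commutative subfield of transcendence degree $r$, and let $L_0\subset\ov K$ be its residue field. If all non-zero elements of $L$ have order zero, then $L_0\cong L$. Otherwise $\trd L_0\ge r-1$, by inequality \eqref{res} below, and some element of $L$ has leading term $aq^\alpha$ with $\alpha\ne0$. This term commutes with $L_0$ but not with $I$, so $I$ is transcendental over $L_0$. In both cases $L_0(I)$ has transcendence degree at least $r-1$ over $\fk(I)$ and is commutative for $\{\,,\}_M$. Lemma~\ref{deg}, with $\varepsilon=I$, gives $c(M)\ge r-1$.
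\end{proof}

\begin{cor}
{\rm(1)} For $1\le r\le n-2$, there is a symplectic structure on $\A^{2n}$ with $c=r$.

{\rm(2)} Although the form on $M_n$ is exact for $n\ge3$, no product $M_n\times T^*Q$ has Darboux coordinates on an \'etale neighbourhood of any point.

{\rm(3)} For every even number $2n\ge4$, there are Hamiltonian actions of corank $2n$ on smooth affine symplectic varieties having no complete family of rational functions. Thus Theorems~3 and~4 of \cite{VY} extend to no larger corank.
\end{cor}
\begin{proof}
For (1), take $M_{n-r+1}\times T^*\A^{r-1}$. For (2), note that half of a set of Darboux coordinates is a complete family. For (3), let a group act coisotropically on $T^*Q$ and trivially on $M_n$.
\end{proof}

\section{The conical case}\label{conical}

Here $\fk=\cp$, and $X$ is a conical symplectic variety of dimension $2n$ whose form $\omega$ has weight $\ell>0$. We may assume that $\cp^*$ acts effectively. The idea is to present an open part of $X$ as a symplectic reduction of a space of curves, which maps to a symplectic vector space.

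Let $\Sigma$ be a smooth projective curve of genus $g$ and $T\to\Sigma$ a principal $\cp^*$-bundle. Form the fibration $X_T=(T\times X^{\rm reg})/\cp^*$ over $\Sigma$. Then $\omega$ is a symplectic form on its vertical tangent bundle, with values in the line bundle $\cL$ associated with $T$ and the weight $\ell$. For a section $\sigma$ of $X_T$, let $\cE_\sigma$ be the pull-back of the vertical tangent bundle. We have
\begin{equation}\label{dual}
\cE_\sigma^*\cong\cE_\sigma\otimes\cL^{-1},\qquad\deg\cE_\sigma=n\deg\cL .
\end{equation}
Recall that the slope of a vector bundle is its degree divided by its rank.

\begin{prop}[{\cite[Theorem 1.3 and Proposition 2.7]{JLR}}]\label{free}
Let $Z$ be a Fano variety with klt singularities and $Z'\subset Z$ a closed subset of codimension at least $2$. There is a smooth projective curve $\Sigma$ with the following property. For every $\mu$, there is a morphism $f\colon\Sigma\to Z^{\rm reg}\setminus Z'$ such that all non-zero quotient bundles of $f^*T_Z$ have slope at least $\mu$.
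\end{prop}

\begin{lm}\label{section}
There is a curve $\Sigma$ such that, for every $\mu>0$, one can find $T$ and $\sigma$ for which all non-zero quotient bundles of $\cE_\sigma$ have slope at least $\mu$.
\end{lm}
\begin{proof}
Let $U$ be the open subset of $X^{\rm reg}\times X^{\rm reg}$ on which the diagonal action of $\cp^*$ is free. Its complement in $X\times X$ has codimension at least $2$. The cone $X\times X$ has canonical singularities \cite{Be}. The base of a klt cone, together with its branch divisor, is a klt Fano pair \cite[Proposition 42]{Kol}. Here the branch divisor is zero. Therefore $Z={\rm Proj}\,\cp[X\times X]$ is a klt Fano variety.

Apply Proposition~\ref{free}, with $2\mu$ in place of $\mu$, to obtain $f\colon\Sigma\to U/\cp^*$. Pulling back $U$ gives a bundle $T$ and two sections $\sigma_1,\sigma_2$ of $X_T$. The Euler vector field gives an exact sequence
$$0\to\mathcal O_\Sigma\to\cE_{\sigma_1}\oplus\cE_{\sigma_2}\to f^*T_Z\to0 .$$
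Suppose that each $\cE_{\sigma_i}$ has a quotient $\mathcal Q_i$ of slope less than $\mu$. Then $\mathcal Q=\mathcal Q_1\oplus\mathcal Q_2$ has rank $e\ge2$ and degree less than $e\mu$. The cokernel of $\mathcal O_\Sigma\to\mathcal Q$ has the same degree and has rank at least $e-1$. It is a quotient of $f^*T_Z$, so its degree is at least $2\mu(e-1)\ge e\mu$. This is a contradiction, and one of the $\sigma_i$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Take $\sigma$ from Lemma~\ref{section}, with $\mu$ large compared with $g$, and write $\cE=\cE_\sigma$. By \eqref{dual}, $\deg\cL\ge2\mu$. Fix a point $o\in\Sigma$. Let the divisor $E$ be either zero or a point different from $o$, so that $\cL\otimes K_\Sigma^{-1}(-o-3E)$ has even degree. This line bundle has a square root, which is very ample. Hence
$$\cL\cong K_\Sigma(o+2B+3E)$$
for a reduced divisor $B$ disjoint from $o$ and $E$. Since $\mu$ is large, there is no non-zero map $\cE(-o-E)\to K_\Sigma$. By Serre duality and \eqref{dual},
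\begin{equation}\label{van}
H^1(\cE(-o-E))=0,\qquad H^0(\cE(-2B-2E))=0 .
\end{equation}

Consider the scheme of sections of $X_T$ which agree with $\sigma$ on $E$. By \eqref{van}, $H^1(\cE(-E))=0$. So this scheme is smooth at $\sigma$, with tangent space $H^0(\cE(-E))$. Let $\cH$ be a small Zariski neighbourhood of $\sigma$ in it. The Riemann--Roch formula gives
$$\dim\cH=n(1+2\deg B+\deg E).$$
If $\xi,\eta$ are tangent vectors at $\gamma\in\cH$, then $\omega(\xi,\eta)$ is a section of $\cL$, that is, a rational differential on $\Sigma$. The sum of its residues is zero. To compute them, trivialise $T$ near each pole and choose a local parameter $\tau$. Then $\gamma$ becomes a map to $X^{\rm reg}$, and the differential becomes $\omega_{\gamma(\tau)}(\xi(\tau),\eta(\tau))\,\nu$, where $\nu$ is a local generator of $\cL$. A change of trivialisation multiplies $\nu$ by the $\ell$-th power of an arbitrary unit.

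$\bullet$ At $o$, arrange that $\nu=(\tau^{-1}+O(1))\,d\tau$. The residue is the pull-back of $\omega$ under ${\rm ev}\colon\cH\to X^{\rm reg}$, $\gamma\mapsto\gamma(o)$.

$\bullet$ At a point of $B$, arrange that $\nu=(\tau^{-2}+O(1))\,d\tau$. The residue is the derivative at $\tau=0$ of the pull-back of $\omega$ under $\gamma\mapsto\gamma(\tau)$. Since $\omega$ is closed, Cartan's formula shows that it equals $\sum_{j=1}^{2n}dy_j\wedge dx_j$. Here the $x_j$ are \'etale coordinates of $\gamma(0)$, and $y_j=\omega(\dot\gamma(0),\partial/\partial x_j)$.

$\bullet$ At $E$, if $E\ne0$, both $\xi$ and $\eta$ vanish. The residue is a fixed non-zero multiple of $\omega_{\sigma(0)}(\dot\xi(0),\dot\eta(0))$. This is the pull-back of a constant symplectic form under $\gamma\mapsto\dot\gamma(0)\in T_{\sigma(0)}X$.

The functions in the last two items define a morphism $\iota\colon\cH\to V$ to a symplectic vector space of dimension $4n\deg B+2n\deg E$. With a suitable sign of the form $\omega_V$, the residue theorem reads
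$${\rm ev}^*\omega=\iota^*\omega_V .$$
Translate $\iota$ so that $\iota(\sigma)=0$. By \eqref{van}, the map $d_\sigma{\rm ev}$ is surjective and $d_\sigma\iota$ is injective. So $R=d_\sigma\iota(\ker d_\sigma{\rm ev})$ is an isotropic subspace of dimension $\dim\cH-2n=\frac12\dim V-n$.

Choose an isotropic subspace $R'\subset V$ which pairs perfectly with $R$. Then $V=R\oplus R'^\perp$. Hence $Y=\iota^{-1}(R'^\perp)$ is smooth at $\sigma$, and its tangent space is complementary to $\ker d_\sigma{\rm ev}$. Replace $Y$ by an affine neighbourhood of $\sigma$ on which ${\rm ev}$ is \'etale. The space $R'^\perp/R'$ is symplectic of dimension $2n$, and the map $Y\to R'^\perp/R'$ pulls its form back to ${\rm ev}^*\omega$. As the latter is non-degenerate, this map is \'etale too.
\end{proof}

\section{Auxiliary results}\label{aux}

Let $L\subset L'$ be valued fields with residue fields $L_0\subset L'_0$. A polynomial relation over $L$ can be scaled so that its reduction is defined and non-zero. Hence
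\begin{equation}\label{res}
\trd(L_0'/L_0)\le\trd(L'/L).
\end{equation}

\begin{lm}\label{deg}
Let $K$ be a finitely generated field over $\fk$ with two skew biderivations $\{\,,\}_0$ and $\{\,,\}_1$. Extend them $\fk(\varepsilon)$-linearly to $\ov{K(\varepsilon)}$. Suppose that $r$ elements of $\ov{K(\varepsilon)}$, algebraically independent over $\fk(\varepsilon)$, commute for $\{\,,\}_0+\varepsilon^2\{\,,\}_1$. Then $\ov K$ has a subfield of transcendence degree at least $r$ over $\fk$ which is commutative for $\{\,,\}_0$.
\end{lm}
\begin{proof}
Embed $\ov{K(\varepsilon)}$ in the field of Puiseux series in $\varepsilon$ over $\ov K$. Derivations extend uniquely to algebraic extensions, so those of $K$ act on the coefficients. Let $L$ be generated over $\fk(\varepsilon)$ by the given elements. Its residue field $L_0\subset\ov K$ consists of the constant terms of the elements without poles, and is commutative for $\{\,,\}_0$. By \eqref{res}, $\trd(\ov K/L_0)\le\trd K-r$.
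\end{proof}

From now on $\fk=\ov\fk$. We use the following standard facts about a linear differential system over $C(t)$, where $C=\ov C$; see \cite{PS} and \cite[\S1]{Ka}. Its Galois group is compatible with algebraically closed extensions of $C$. If the group is connected, it does not change when $C(t)$ is replaced by $\ov{C(t)}$. In any tensor construction, the $\nabla$-stable subspaces correspond to the subspaces invariant under the group.

\begin{lm}\label{galois}
In Example~\ref{airy}, the matrix $A_s$ takes values in $\gt{sp}(W)$, and condition {\sf(a)} holds with $\gt g=\gt{sp}(W)$.
\end{lm}
\begin{proof}
For $s=0$, the system $\partial_tw=A_tw$ is the equation $u^{(2k)}+tu=0$. Its Galois group is $\Sp_{2k}$, by \cite[Theorem 4.2.7]{Ka}. So for $s=0$, neither $W\otimes\ov{\fk(t)}$ nor $\gt g\otimes\ov{\fk(t)}$ has a proper non-zero $\nabla_{\partial_t}$-stable subspace. The same then holds for $W\otimes\LL$ and $\gt g\otimes\LL$. Indeed, embed $\LL$ in the Puiseux series in $s$ over $\ov{\fk(t)}$. Given a stable subspace, the constant terms of its vectors without poles form a subspace of the same dimension, which is stable for $s=0$.

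It remains to check that $A_s$ lies in $\gt g\otimes\fk[s,t]$. Let $*$ denote the adjoint with respect to the symplectic form, and put $U=A_s+A_s^*$. Adding \eqref{zc} to its adjoint gives $\partial_tU=[A_t,U]$. By Schur's lemma, $U$ is a scalar matrix. Relations \eqref{rel} give
$$u_{2k}=-su_2-tu_0,\qquad u_{2k+1}=-su_3-tu_1-u_0,\qquad u_{2k+2}=-su_4-tu_2-2u_1 .$$
For $k=2$, one also substitutes the first formula in the third. We see that the matrix of $D_s$ in the basis $u_0,\dots,u_{2k-1}$ has zero diagonal. The passage to the $w_j$ has determinant one, so ${\rm tr}\,A_s=0$. Thus $U=0$.
\end{proof}

\begin{lm}\label{irreg}
The connection of Example~\ref{airy} is transcendental on every curve.
\end{lm}
\begin{proof}
We show that it has an irregular singularity at infinity. Embed $\ov{C(s,t)}$ in the Puiseux series in $z$ over $C$, so that $s$ or $t$ has a pole. After replacing $z$ by a positive rational power, we have
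$$s=z^{-(2k-2)}(s_0+o(1)),\qquad t=z^{-2k}(t_0+o(1)),\qquad(s_0,t_0)\ne(0,0),$$
where $o(1)$ stands for terms of positive order. Put $\vartheta=z\,d/dz$ and $P=\frac{x^{2k+1}}{2k+1}+\frac{s_0x^3}3+t_0x$.

In the unknowns $v_j=z^ju_j$, the system and the relations \eqref{rel} become
\begin{gather*}
\vartheta v_j=jv_j+z^{-1}\vartheta(t)\,v_{j+1}+\tfrac13z^{-3}\vartheta(s)\,v_{j+3},\\
v_{j+2k}+z^{2k-2}s\,v_{j+2}+z^{2k}t\,v_j+jz^{2k+1}v_{j-1}=0 .
\end{gather*}
Hence $v=(v_0,\dots,v_{2k-1})$ satisfies $\vartheta v=z^{-(2k+1)}(R+o(1))v$. Up to transposition, $R$ is the matrix of multiplication in $C[x]/(P')$ by
$$-2kt_0x-\tfrac{2k-2}3s_0x^3=xP'-(2k+1)P .$$
Suppose that $R$ is nilpotent. Then every root of $P'$ is a root of $P$. Counting multiplicities shows that $P$ has a single root. Since $P(0)=0$, this forces $s_0=t_0=0$. So $R$ is not nilpotent.

If $\Phi$ were an invertible solution in Puiseux series, then induction would give
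$$(\vartheta^e\Phi)\Phi^{-1}=z^{-e(2k+1)}(R^e+o(1))\qquad\text{for all }e\ge1 .$$
But $\vartheta$ does not lower the order of a series, so the order of the left-hand side is bounded below independently of $e$. This is a contradiction.
\end{proof}

\begin{lm}\label{weber}
The complexification of Example~\ref{lz} satisfies {\sf(a)} and {\sf(b)} with $d=9$.
\end{lm}
\begin{proof}
The system $\psi'=a(h)\psi$ is equivalent to $\psi_1''=(-h^2+i-1)\psi_1$. The substitution $h=\sqrt i\,x$ turns it into Weber's equation $y''=(x^2+\lambda)y$ with $\lambda=-1-i$. The Galois group of Weber's equation is $\SL_2$ unless $\lambda$ is an odd integer \cite{Ko}. Therefore $A_j$ is transcendental on every curve on which $h_j$ is not constant. At most one $h_j$ is constant on a curve, and {\sf(b)} follows.

Let $\partial\ne0$ be a constant vector field on the plane with $\partial h_j=0$. For $j'\ne j$, the space $\gt g_{j'}\otimes\LL$ has no proper non-zero $\nabla_\partial$-stable subspace, whereas $\nabla_\partial$ kills $\gt g_j$. So the $\gt g_j\otimes\LL$ are pairwise non-isomorphic simple differential modules. This implies {\sf(a)}.
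\end{proof}

\section{The differential Galois argument}\label{proof}

Keep the notation and the hypotheses of Theorem~\ref{bound}, and set $K=\ov{\fk(M)}$. Let $\mathcal D\subset\Der_\fk K$ be the $K$-span of the fields $D_{x_i},D_{y_i}$. Every $\delta\in\mathcal D$ satisfies $\nabla_\delta w=0$.

We shall use the following remark twice. If a subspace of $F^e$ is stable under a derivation of the field $F$, then the entries of its reduced echelon basis are killed by that derivation.

The heart of the proof is a statement of Ax--Schanuel type; compare \cite[Theorem A]{BCFN}.

\begin{prop}\label{ax}
Let $\delta\in\mathcal D$ be such that $(\delta s,\delta t)\ne(0,0)$, and let $C\subset K$ be its kernel. Then the $K$-linear map
$$\Der_CK\to W\otimes K,\qquad\eta\mapsto\nabla_\eta w,$$
has rank at least $d$.
\end{prop}
\begin{proof}
The field $C$ is algebraically closed. Extend $\delta$ to the ring $K[G]$ by $\delta\Phi=A(\delta)\Phi$, where $\Phi$ is the tautological matrix. The quotient by a maximal differential ideal is a domain, and its field of fractions $F$ has the same constants $C$ \cite[Lemma 1.17]{PS}. We obtain a solution $\Phi=(\Phi_j)\in G(F)$.

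For $\xi\in\Der_\fk F$, put
$$\Theta(\xi)=\Phi^{-1}\bigl(\xi\Phi-A(\xi)\Phi\bigr)\in\gt g\otimes F .$$
The map $\Theta$ is $F$-linear, and $\Theta(\delta)=0$. Since $\Phi^{-1}\circ\nabla_\xi\circ\Phi=\xi+\Theta(\xi)$, flatness gives
\begin{equation}\label{mc}
\xi\Theta(\eta)-\eta\Theta(\xi)+[\Theta(\xi),\Theta(\eta)]=\Theta([\xi,\eta]).
\end{equation}
In particular,
\begin{equation}\label{mcd}
\delta\Theta(\xi)=\Theta([\delta,\xi]).
\end{equation}
We determine the subspace $\gt H=\Theta(\Der_CF)$ in three steps.

$\bullet$ Since $\delta\in\Der_CF$, formula \eqref{mcd} shows that $\gt H$ is $\delta$-stable. Hence $\gt H=\gt h\otimes_CF$ for a subspace $\gt h\subset\gt g\otimes C$. In particular, $\gt H$ is stable under all of $\Der_CF$.

$\bullet$ Let $\xi\in\Der_\fk F$ satisfy $\xi(C)\subset C$, and let $\eta\in\Der_CF$. Then $[\delta,\xi]$ and $[\xi,\eta]$ kill $C$. By \eqref{mcd}, the class of $\Theta(\xi)$ modulo $\gt H$ is killed by $\delta$. So $\Theta(\xi)\in\gt g\otimes C+\gt H$, and therefore $\eta\Theta(\xi)\in\gt H$. Now \eqref{mc} gives
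$$\xi\Theta(\eta)+[\Theta(\xi),\Theta(\eta)]\in\gt H .$$
This means that $\gt I=\Phi\,\gt H\,\Phi^{-1}$ is stable under $\nabla_\xi$. The derivations preserving $C$ span $\Der_\fk F$ over $F$: take the partial derivatives with respect to a transcendence basis of $F$ containing one of $C$. Thus $\gt I$ is stable under $\nabla_\xi$ for every $\xi\in\Der_\fk F$.

$\bullet$ If $\xi$ kills $s$ and $t$, then $\nabla_\xi=\xi$. The common kernel of such derivations is $\LL$. So $\gt I$ is defined over $\LL$, and its $\LL$-form is stable under $\nabla_{\partial_s}$ and $\nabla_{\partial_t}$. By {\sf(a)}, there is a set of indices $J$ such that
$$\gt I=\gt H=\bigoplus_{j\in J}\gt g_j\otimes F .$$

Let $j\notin J$. Then $\eta\Phi_j=A_j(\eta)\Phi_j$ for every $\eta\in\Der_CF$. In particular, $\Phi_j$ is killed by all derivations over $C(s,t)$, so its entries are algebraic over $C(s,t)$. By hypothesis, $s$ and $t$ do not both lie in $C$. Put $C'=C$ if $\trd_CC(s,t)=1$, and $C'=\ov{C(s)}\subset K$ otherwise. Then $C'(s,t)$ is a curve on which none of the $A_j$ with $j\notin J$ is transcendental. By {\sf(b)}, we have $\sum_{j\in J}d_j\ge d$.

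Finally, $\delta(\Phi^{-1}w)=0$, so the entries of $\Phi^{-1}w$ lie in $C$. Therefore
$$\nabla_\eta w=\Phi\,\Theta(\eta)\,\Phi^{-1}w\qquad\text{for all }\eta\in\Der_CF .$$
These vectors span $\gt Iw$. Since $w$ is a generic point of $W$, this space has dimension $\sum_{j\in J}d_j\ge d$. The restriction of any $\eta\in\Der_CF$ to $K$ is an $F$-linear combination of elements of $\Der_CK$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Take $r=c(M)$ independent commuting elements of $K$. Extend the substitution $w\mapsto w/\varepsilon$ to an automorphism $\varphi$ of $\ov{K(\varepsilon)}$ fixing $\fk(S)(\varepsilon)$. The fields $D_x$ are linear in $w$, so they commute with $\varphi$. Hence
$$\varphi\{f,g\}=\{\varphi f,\varphi g\}_h+\varepsilon^2\{\varphi f,\varphi g\}_W .$$
By Lemma~\ref{deg}, there is a subfield $L\subset K$ with $\trd L\ge r$ and $\{L,L\}_h=0$.

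The bracket $\{\,,\}_h$ is a symplectic form on the $2m$-dimensional space $\mathcal D^*$. The differentials of the elements of $L$ span an isotropic subspace. Enlarge it to a Lagrangian subspace, and let $\Delta\subset\mathcal D$ be the annihilator of the latter. Then $\dim\Delta=m$ and $\Delta\subset\Der_LK$. Since $\{s,t\}_h\ne0$, the differentials $ds$ and $dt$ do not both vanish on $\Delta$. So some $\delta\in\Delta$ satisfies the hypothesis of Proposition~\ref{ax}, and its kernel $C$ contains $L$.

Consider the map $\eta\mapsto\nabla_\eta w$ on $\Der_LK$. Its rank is at least $d$, because $\Der_CK\subset\Der_LK$. Its kernel contains $\Delta$. Consequently,
$$m+d\le\dim\Der_LK=2m+\dim W-\trd L\le2m+\dim W-r,$$
that is, $r\le m+\dim W-d$.
\end{proof}

\end{document}
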